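\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tw}{\mathrm{tw}}
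\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}

\begin{document}

\title[Surface bundles over totally geodesic subvarieties]{Surface bundles over totally geodesic subvarieties are hierarchically hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arana-Herrera and Wright showed that an algebraic totally geodesic submanifold of Teichm\"uller space and its stabilizer in the mapping class group are hierarchically hyperbolic. They asked whether the same holds for the associated surface bundles and surface group extensions. We prove that it does, in every dimension and for any number of punctures.

The structure is not inherited from the ambient mapping class group. Its new hyperbolic spaces are bundles of trees over quasi-convex parts of curve graphs, and its twist coordinates are combinations of several annular projections.
\end{abstract}

\maketitle
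\tableofcontents

\section{Introduction}

\subsection{Initial context.}
Let $S$ be a surface of genus $g$ with $n$ punctures, where $3g-3+n>0$. A complex submanifold $N$ of the Teichm\"uller space $\cT(S)$ is totally geodesic if the Teichm\"uller geodesic through any two of its points stays in $N$. It is algebraic if it covers a subvariety of moduli space. The algebraic examples of dimension one cover Teichm\"uller curves. In higher dimensions algebraicity is automatic \cite{Wri}, and the examples include covering constructions and the surfaces of \cite{MMW,EMMW}.

Throughout, $N$ is an algebraic totally geodesic submanifold of positive dimension and $\Gamma\leq\MCG(S)$ is its stabilizer. Our starting point is \cite[Theorem 1.5]{AW}.

\begin{theorem}[Arana-Herrera--Wright]\label{T:AW}
The space $N$ and the group $\Gamma$ are hierarchically hyperbolic.
\end{theorem}

Let $\dot S$ be $S$ with one more marked point $z$, and let $\MCG(\dot S)$ consist of the mapping classes that fix $z$. Forgetting $z$ maps $\cT(\dot S)$ to $\cT(S)$ and $\MCG(\dot S)$ to $\MCG(S)$. Write $\dot N$ and $E$ for the preimages of $N$ and $\Gamma$. The Birman exact sequence restricts to
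$$1\to\pi_1(S)\to E\to\Gamma\to1.$$
The orbifold $\dot N/E$ is the tautological $S$-bundle over $N/\Gamma$, with universal cover $\dot N$ and fundamental group $E$. Arana-Herrera and Wright ask whether these bundles and extensions are hierarchically hyperbolic \cite[Question 10.5]{AW}.

\subsection{New results.}
We answer both parts of this question, and so carry both halves of Theorem \ref{T:AW} from the base to the total space.

\begin{theorem}\label{T:group}
For every algebraic totally geodesic submanifold $N\subseteq\cT(S)$, the extension $E$ is a hierarchically hyperbolic group.
\end{theorem}

\begin{theorem}\label{T:space}
For every algebraic totally geodesic submanifold $N\subseteq\cT(S)$, the bundle $\dot N$, with the path metric induced by the Teichm\"uller metric, is a hierarchically hyperbolic space.
\end{theorem}

It follows that $E$ has at most quadratic Dehn function \cite{BHS}, and that it is semihyperbolic and has solvable conjugacy problem \cite{HHP}. The proof of Theorem \ref{T:group} applies to any subgroup of $\MCG(S)$ that preserves a family of multicurves with the properties in Proposition \ref{P:input}.

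Theorem \ref{T:AW} rests on the semisimplicity of the boundary of $N$. Roughly, the coordinates of disjoint subsurfaces split into groups, such that coordinates in one group determine each other and different groups are independent. This fails for $\dot N$.

\begin{example}\label{E:three}
Suppose that $\alpha_1$ and $\alpha_2$ can only be twisted together in $\Gamma$, by powers of $T_{\alpha_1}T_{\alpha_2}$. Place $z$ between two parallel copies $\alpha_1',\alpha_1''$ of $\alpha_1$. The multitwists about these three curves that lie in $E$ are the elements $T_{\alpha_1'}^aT_{\alpha_1''}^bT_{\alpha_2}^{a+b}$. Any two of the exponents are independent, but the three together are not.
\end{example}

\head{Previous work.}
For Teichm\"uller curves and closed $S$, Theorem \ref{T:group} is due to Dowdall, Durham, Leininger, and Sisto \cite{DDLS}. Their result was extended to finitely generated Veech groups by Bongiovanni \cite{Bon}, and to parabolically geometrically finite groups with cyclic peripheral subgroups by Dowdall, Durham, Leininger, Russell, and Sisto \cite{DDLRS}. In all of these groups, every reducible element has a power that is a multitwist. This is false for $\Gamma$ once $\dim N\geq2$. Russell \cite{Rus} proved that extensions of multicurve stabilizers are hierarchically hyperbolic. Those groups have many reducible elements, but they do not show the behavior in Example \ref{E:three}.

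Jia \cite{Jia} has shown that $N$ is a covering construction when $\dim N\geq3$; see \cite{Bounded,Contractive} for further work on the classification, including dimension two. We do not use these results. Nor do they reduce our theorems to the case of mapping class groups, since a cover ramified at an unmarked point does not give an inclusion of the fiber groups.

\head{Some comments on the proofs.}
We let $E$ act on a complex whose vertices are the regions into which certain multicurves cut the universal cover of $S$. This is modeled on the description of the curve complex of $\dot S$ by Kent, Leininger, and Schleimer \cite{KLS}. Section \ref{S:criterion} derives a criterion suited to such actions from that of Behrstock, Hagen, Martin, and Sisto \cite{BHMS}. It uses the blow-up construction found in \cite{BHMS,DDLS,HRSS}, with thresholds that depend on the level as in \cite{HMS}.

Two problems remain. The first is to show that certain bundles of trees are hyperbolic. We follow the ladder strategy of Mj and Sardar \cite{MjS}, but their theorem does not apply because our fibers are not properly embedded. We replace their flaring condition by Proposition \ref{P:neck}, which combines a limiting argument for laminations with an estimate in flat geometry. The second problem is to define projections. Twist coordinates were obtained from quasimorphisms in \cite{DDLS,HRSS}. Here they must be compatible with all the reducible elements of $\Gamma$, and we obtain them from the explicit formula \eqref{E:twist}.

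\head{Conventions.}
We fix a complete hyperbolic metric on $S$ in which each puncture is opened into a funnel. Unless we say otherwise, curves are simple, closed, non-peripheral geodesics, and non-annular subsurfaces are open subsets of the convex core with geodesic boundary. We write $\pi_V$ for the projection to the curve graph $\cC(V)$ and $\tw_c$ for signed relative twisting about $c$, and we use the standard facts about these from \cite{MM1,MM2}. Annular curve graphs are quasi-lines. Constants may depend on $N$, and $\approx$ denotes equality up to a bounded error.

\section{From semisimplicity to combinatorics}

\subsection{Main statement.}
This section collects what we need from \cite{AW} to prove Theorem \ref{T:group}.

A \emph{class} is an equivalence class of cylinder curves in the sense of \cite[Theorem 1.6]{AW}. Each class is a multicurve, and $\Gamma$ permutes the classes. A \emph{system} is a possibly empty set of pairwise disjoint classes. Its \emph{pieces} are the components of its complement in the interior of the convex core. A piece is \emph{rigid} if it contains no curve of a class. The \emph{trace} of a set of curves on a union of pieces is the set of isotopy classes of arcs and curves that it cuts out there. Endpoints of arcs may slide along the boundary.

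\begin{proposition}\label{P:input}
The group $\Gamma$ is finitely generated, and some finite set $\mu$ of classes fills $S$ and contains a translate of every system. For any such $\mu$ the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} Distinct classes share no curve. If two classes cross, then each curve of either one crosses the other class.
\item\label{P2} The non-rigid pieces of a system $\sigma$ are grouped into \emph{blocks}. A class that neither belongs to $\sigma$ nor crosses it lies in a single block. Any class that meets one piece of a block meets them all.
\item\label{P3} The non-peripheral boundary of the subsurface filled by a set of classes is a union of classes.
\item\label{P4} The multitwists in $\Gamma$ about a class $\alpha=\{\alpha_i\}$ are the powers of one element $D_\alpha=\prod T_{\alpha_i}^{k_i}$ with all $k_i>0$. As $\phi$ ranges over $\Gamma$, we have $\tw_{\alpha_i}(\mu,\phi\mu)/k_i\approx\tw_{\alpha_j}(\mu,\phi\mu)/k_j$, and $\tw_c(\mu,\phi\mu)\approx0$ if the curve $c$ is in no class.
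\item\label{P5} The $\Gamma$-translates of a finite set of curves have finitely many traces on a rigid piece. On a block $\bU$ of $\sigma$, their traces form finitely many orbits under $\Stab_\Gamma(\sigma)\cap\Stab_\Gamma(\bU)$.
\item\label{P6} The classes lying in a block $\bU$ are the vertices of a connected unbounded graph $\cG_\bU$ in which disjoint classes are adjacent. The group $\Stab_\Gamma(\bU)$ acts on it with finitely many orbits of edges. For each piece $U$ of $\bU$, the map $\beta\mapsto\beta\cap U$ is a quasi-isometric embedding into $\cC(U)$. In particular, $\cG_\bU$ is hyperbolic.
\item\label{P7} Any two elements of $\Gamma\mu$ are joined by a sequence in $\Gamma\mu$ with bounded steps whose projection to every $\cC(V)$ stays uniformly close to a geodesic between the projections of its ends.
\end{enumerate}
\end{proposition}

\begin{proof}
The systems are the multicurves that can be pinched in $N$, and they form finitely many orbits \cite[Theorem 1.6, Corollary 3.14]{AW}. Property \ref{P1} is \cite[Corollary 2.15]{AW}. The blocks of $\sigma$ are the supports of the simple factors, other than points, given by \cite[Theorem 1.3]{AW}, and \ref{P2} follows from \ref{P1} and \cite[Lemma 6.1]{AW}.

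We use the hierarchically hyperbolic structure on $\Gamma$ from \cite[Section 9]{AW}. Its unbounded domains are the classes and the blocks. The coordinate of $\phi$ in a domain consists of the projections of $\phi\mu$ to the members of that domain, and any one of these determines the others up to quasi-isometry \cite[Corollary 7.2, Theorem 8.1]{AW}. The projections of $\Gamma\mu$ to all other subsurfaces have uniformly bounded diameter \cite[Lemma 9.1]{AW}. Since $S$ is itself a block, some pair of classes fills $S$, so $\mu$ exists.

A positive multitwist about $\alpha$ lies in $\Gamma$ by \cite[Lemma 2.6]{AW}. Composing $\phi$ with a power of it makes the twisting about $\alpha_1$ bounded, and hence the twisting about every $\alpha_i$. This gives \ref{P4}. Hierarchy paths in $\Gamma$ \cite[Theorem 4.4]{BHS} give \ref{P7}.

For \ref{P3} we extend the proof of \cite[Theorem 1.6(5)]{AW}. We may assume that the set is finite. By \ref{P1}, the annular components of the filled subsurface come from whole classes. The twists about the remaining classes generate a group containing an element that is pseudo-Anosov on each non-annular component \cite{Iva}. These components are exactly the non-annular subsurfaces in which the orbits of this element are unbounded, so they form a union of blocks. The boundary of a block is a union of classes by \cite[Lemma 6.1(3)]{AW}.

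It suffices to prove \ref{P5} for $\mu$. By the distance formula, the trace of $\phi\mu$ on a piece $U$ is determined up to finitely many choices by its coarse projections to the subsurfaces of $U$. If $U$ is rigid, all of these are bounded. For a block of $\sigma$, keep the coordinates of $\phi$ in the domains that $\sigma$ does not cut, and replace the others by the projections of $\sigma$. This tuple is consistent, so it is realized by some $\phi'\in\Gamma$ \cite[Theorem 3.1]{BHS}. Then $i(\phi'\mu,\sigma)$ is bounded, so $\phi'$ lies in one of finitely many cosets of $\Stab_\Gamma(\sigma)\cap\Stab_\Gamma(\bU)$. Since $\phi\mu$ and $\phi'\mu$ have coarsely equal projections inside $\bU$, this proves \ref{P5}.

For \ref{P6}, fix a large $k$, and join two classes in $\bU$ if both have at most $k$ intersections with the trace of the same $\phi\mu$. By \ref{P5} there are finitely many orbits of edges, and each trace determines a non-empty clique. Consider the hierarchically hyperbolic space formed by the domains nested in $\bU$, and cone off the standard subspaces of its proper domains. The result embeds quasi-isometrically in $\cC(U)$ by \cite[Corollary 2.9]{BHSasdim}. This embedding factors through a coarsely Lipschitz surjection to $\cG_\bU$, because along each coned subspace some fixed class in $\bU$ has bounded intersection with the traces. The map $\cG_\bU\to\cC(U)$ is also coarsely Lipschitz, so it is a quasi-isometric embedding.
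\end{proof}

\subsection{Stabilizers.}
If $\bU$ is a block or a rigid piece, let $\Gamma^\bU$ be the kernel of the map from $\Stab_\Gamma(\bU)$ to the mapping class group of $\bU$.

\begin{lemma}\label{L:stab}
If $\sigma$ is a maximal system, the $D_\alpha$ with $\alpha\in\sigma$ generate a finite index subgroup of $\Stab_\Gamma(\sigma)$. If $\bU$ is a block or a rigid piece, there are finitely many $\Gamma^\bU$-orbits of systems disjoint from $\bU$.
\end{lemma}

\begin{proof}
A filling trace has finite stabilizer in the mapping class group of a piece. All pieces of a maximal system are rigid, so by \ref{P5} its stabilizer virtually consists of multitwists. Now \ref{P4} gives the first claim.

By \ref{P1}, a system disjoint from $\bU$ extends to a system $\sigma$ of which $\bU$ is a block or a rigid piece. Such $\sigma$ form finitely many $\Stab_\Gamma(\bU)$-orbits. For each of them, \ref{P5} shows that $\Gamma^\bU\cdot(\Stab_\Gamma(\sigma)\cap\Stab_\Gamma(\bU))$ has finite index in $\Stab_\Gamma(\bU)$. This gives the second claim.
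\end{proof}

\section{A criterion for hierarchical hyperbolicity}\label{S:criterion}

\subsection{Main definitions and statement.}
Let a finitely generated group $G$ act on a flag complex $\cX$ with finitely many orbits of simplices. We identify full subcomplexes with their vertex sets. Write $Y^\perp$ for the set of vertices adjacent to every vertex of $Y$, so that $\Lk(\Delta)=\Delta^\perp$, and put $\St(v)=\Lk(v)\cup\{v\}$. Each non-empty link, including $\cX=\Lk(\emptyset)$, is uniquely a join of subcomplexes that are not joins. We call these \emph{factors}.

Fix a finite set $\Omega$ of vertices containing a translate of every simplex, and put
$$P_\Delta=\{g\in G:\Delta\subseteq g\Omega\}.$$
This is a finite union of right cosets of $\Stab(\Delta)$.

\begin{theorem}\label{T:criterion}
Suppose that $\cX$ is a factor, that no factor is a single vertex, and that the following hold for every factor $\Lambda$ and every vertex $v$.
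\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} If $v\notin\Lambda^\perp$, then $\Lambda\cap\Lk(v)\subseteq\St(u)$ for some $u\in\Lambda$.
\item\label{A2} The pointwise stabilizer of $\Lambda$ has finitely many orbits of simplices in $\Lambda^\perp$.
\item\label{A3} There are a connected hyperbolic graph $\cC\Lambda$ with vertex set $\Lambda$, whose edges lie in finitely many $G$-orbits of pairs, and a coarsely Lipschitz map $\pi_\Lambda:G\to\cC\Lambda$. The sets $\pi_\Lambda(P_w)$ with $w\notin\Lambda^\perp$ have uniformly bounded diameter, and $\pi_\Lambda(P_w)\approx w$ for $w\in\Lambda$.
\item\label{A4} There is a coarsely Lipschitz map $\tau_v:G\to\bR$ such that the sets $\tau_v(P_w)$ with $w\notin\St(v)$ have uniformly bounded diameter. Moreover, $|\tau_{hv}(hg)-\tau_{hv}(hg')|\approx|\tau_v(g)-\tau_v(g')|$ for all $g,g',h\in G$.
\item\label{A5} There is an element $t_v\in G$ fixing $\St(v)$ pointwise. For each maximal simplex $\Delta$, the $t_w$ with $w\in\Delta$ commute and generate a finite index subgroup of $\Stab(\Delta)$. For $v\in\Delta$ and fixed $g\in G$, we have $\tau_v(\prod_{w\in\Delta}t_w^{n_w}g)\approx n_v$.
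\end{enumerate}
Then $G$ is a hierarchically hyperbolic group.
\end{theorem}

We deduce this from \cite[Theorem 1.18]{BHMS}, which we now recall. Let $X$ be a flag complex and let $W$ be a graph whose vertices are the maximal simplices of $X$. Form $X^{+W}$ from the $1$-skeleton of $X$ by joining any two vertices that lie in $W$-adjacent simplices. For a non-maximal simplex $\Theta$, let $\cC(\Theta)$ be the subgraph of $X^{+W}$ induced on $\Lk(\Theta)$. Let $Y_\Theta$ be the subgraph induced on the vertices that lie in no simplex with the same link as $\Theta$. Suppose that the following hold for some $\delta$.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} Strictly nested chains of links have bounded length.
\item\label{B2} Each $\cC(\Theta)$ is $\delta$-hyperbolic and $(\delta,\delta)$-quasi-isometrically embedded in $Y_\Theta$.
\item\label{B3} Given $\Theta$ and $\Sigma$, there is a simplex $\Pi\supseteq\Theta$ with $\Lk(\Pi)\subseteq\Lk(\Sigma)$, such that $\Lk(\Pi)$ contains every $\Lk(\Xi)\subseteq\Lk(\Theta)\cap\Lk(\Sigma)$ for which $\cC(\Xi)$ has diameter at least $\delta$.
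\item\label{B4} If distinct non-adjacent vertices of $\Lk(\Theta)$ lie in $W$-adjacent simplices, then they lie in $W$-adjacent simplices that contain $\Theta$.
\end{enumerate}
Then $W$ is a hierarchically hyperbolic space. Any group that acts on $X$ with finitely many orbits of links, inducing a metrically proper and cobounded action on $W$, is a hierarchically hyperbolic group.

\subsection{The blow-up.}
Replace each vertex $v$ of $\cX$ by the cone with apex $v$ over a discrete copy $L_v$ of $G$, and take the join of the cones over adjacent vertices. Call the resulting flag complex $\hX$, and denote projection to $\cX$ by a bar. Every link in $\hX$ is a join of single vertices, sets $L_v$, and preimages $\widehat\Lambda$ of factors. We call the $L_v$ and the $\widehat\Lambda$ \emph{domains}. Each domain is a link and is not a join.

\begin{lemma}\label{L:intersect}
For every simplex $\Theta$ and vertex set $Y$ of $\hX$, there are simplices $\Pi\supseteq\Theta$ and $\Pi'\subseteq\Pi$ with $\Lk(\Theta)\cap Y^\perp=\Lk(\Pi)*\Pi'$.
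\end{lemma}

\begin{proof}
If $\Lk(\Theta)\subseteq Y^\perp$, take $\Pi=\Theta$. Otherwise $y\notin F^\perp$ for some $y\in Y$ and some join factor $F$ of $\Lk(\Theta)$. Then $F\cap\Lk(y)\subseteq\St(w)$ for some $w\in F$. Indeed, the intersection is empty unless $F=\widehat\Lambda$, and in that case we take the apex $\bar y$ if $\bar y\in\Lambda$ and the apex given by \ref{A1} if not. So $\Lk(\Theta)\cap Y^\perp$ is either $\Lk(\Theta*w)\cap Y^\perp$ or the join of this with $w$. Now use downward induction on $\Theta$.
\end{proof}

This gives \ref{B3}, since a link of diameter at least $3$ has no cone point. It also gives \ref{B1}. Indeed, repeated use of the lemma writes the terms of a decreasing chain as $\Lk(\Pi_k)*\Pi'_k$, where at each step either $\Pi_k$ grows, or it stays the same and $\Pi_k'$ shrinks. We note two more consequences. If a domain $F$ lies in $\Lk(\Theta)$, then $\Theta$ extends to a simplex with link $F$. Any two distinct non-adjacent vertices $u,u'$ lie in a smallest domain $F(u,u')$.

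\subsection{Positions of maximal simplices.}
Put
$$d_v(g,g')=\sup_{h\in G}|\tau_{hv}(hg)-\tau_{hv}(hg')|\approx|\tau_v(g)-\tau_v(g')|.$$
A maximal simplex $\fm$ of $\hX$ consists of a maximal simplex $\Delta$ of $\cX$ and a coordinate $g_v\in G$ for each $v\in\Delta$. For a fixed large $C$, define its \emph{position} to be
$$f(\fm)=\{g\in P_\Delta:d_v(g,g_v)\leq C\text{ for all }v\in\Delta\}.$$
By \ref{A5}, these sets are non-empty and have uniformly bounded diameter. They are equivariant, so they cover $G$. Let $D(\fm,\fm')$ be the diameter of $f(\fm)\cup f(\fm')$.

\begin{lemma}\label{L:positions}
For every $r$ there is an $r'$ with the following properties.
\begin{enumerate}
\item Let $F=\Lk(\Theta)=\Lk(\Theta')$ be a domain with maximal simplices $\Sigma,\Sigma'$. If $D(\Theta'*\Sigma,\Theta'*\Sigma')\leq r$, then $D(\Theta*\Sigma,\Theta*\Sigma')\leq r'$.
\item Let $u\in\fm$ and $u'\in\fm'$ be distinct and non-adjacent, with $D(\fm,\fm')\leq r$. Then there are a simplex $\Theta$ with link $F(u,u')$ and maximal simplices $\Sigma\ni u$ and $\Sigma'\ni u'$ of $F(u,u')$ such that $D(\Theta*\Sigma,\Theta*\Sigma')\leq r'$.
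\end{enumerate}
\end{lemma}

\begin{proof}
When the domain is some $L_v$, both claims follow from \ref{A5}. So suppose that it is some $\widehat\Lambda$.

(1) The triple $(\bar\Theta',\bar\Sigma,\bar\Sigma')$ lies in one of finitely many orbits, and by \ref{A2} so does $(\bar\Theta,\bar\Sigma,\bar\Sigma')$. We may therefore fix $\Delta=\bar\Theta*\bar\Sigma$ and $\Delta'=\bar\Theta*\bar\Sigma'$. Take $g\in f(\Theta*\Sigma)$ and $g'\in f(\Theta*\Sigma')$, and take $h,h'$ in the same way using $\Theta'$.

We claim that $\tau_v(g)\approx\tau_v(g')$ for all $v\in\Delta\cup\Delta'$. This is clear for $v\in\bar\Theta$. For $v\in\bar\Sigma$ we have $\tau_v(g)\approx\tau_v(h)\approx\tau_v(h')\approx\tau_v(g')$. The last step holds because either $v\in\bar\Sigma'$, or some $w\in\bar\Sigma'$ is not in $\St(v)$ and \ref{A4} applies. The case $v\in\bar\Sigma'$ is symmetric.

The $t_v$ with $v\in\Delta\cap\Delta'$ fix both simplices. After translating by them, we may assume that $\tau_v(g)$ is bounded for these $v$. For $v\in\Delta\setminus\Delta'$, the function $\tau_v$ is bounded on $P_{\Delta'}$ by \ref{A4}, so $\tau_v(g)$ is bounded by the claim. Thus $g$ lies in a bounded set by \ref{A5}, and likewise so does $g'$.

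(2) Translate so that $1\in f(\fm)$. There are then finitely many possibilities for $(\bar u,\bar u')$, and for each we fix $\bar\Theta,\bar\Sigma,\bar\Sigma'$. Set every coordinate equal to $1$, except those prescribed by $u$ and $u'$. Each prescribed coordinate is at bounded $d_v$-distance from $1$, so both positions lie in a bounded set.
\end{proof}

\subsection{Conclusion of the proof.}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
The \emph{level} of a domain is the greatest length of a chain of domains properly containing it, so $\hX$ has level $0$. Choose $r_0$ large, and let $r_{k+1}\geq r_k$ be given by Lemma \ref{L:positions} applied to $r_k$. Let $F$ be a domain of level $k$ with distinct maximal simplices $\Sigma,\Sigma'$. If $D(\Theta*\Sigma,\Theta*\Sigma')\leq r_k$ for one $\Theta$ with link $F$, join $\Theta*\Sigma$ to $\Theta*\Sigma'$ for every $\Theta$ with link $F$. This defines a $G$-invariant graph $W$.

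By Lemma \ref{L:positions}(1), $D$ is bounded on edges. Every pair with $D\leq r_0$ is an edge. So $f:W\to G$ is an equivariant quasi-isometry. There are finitely many orbits of links, so it remains to check \ref{B4}, and to check \ref{B2} one link at a time.

Suppose that distinct non-adjacent $u,u'\in\Lk(\Theta_0)$ lie in the two ends of an edge defined by $F,\Sigma,\Sigma'$. Then $F(u,u')\subseteq F\cap\Lk(\Theta_0)$. Extend $\Theta_0$ to a simplex $\Pi$ with link $F(u,u')$. If $F(u,u')=F$, then $\Pi*\Sigma$ and $\Pi*\Sigma'$ are adjacent. Otherwise $F(u,u')$ has higher level than $F$, and Lemma \ref{L:positions}(2) provides the edge. This proves \ref{B4}.

Condition \ref{B2} is trivial unless $\Lk(\Theta)$ is a domain $F$. In that case each vertex of $F^\perp$ lies in a simplex with link $F$, so it is not in $Y_\Theta$. If $F=\widehat\Lambda$, map $Y_\Theta$ to $\cC\Lambda$ by $u\mapsto\pi_\Lambda(P_{\bar u})$. The image of $u$ is close to $\pi_\Lambda(f(\fm))$ whenever $u\in\fm$, so this map is coarsely Lipschitz. For large $r_0$, the inclusion of the apexes $\cC\Lambda\to\cC(\Theta)$ is Lipschitz and coarsely onto. The composition $\cC\Lambda\to\cC(\Theta)\to Y_\Theta\to\cC\Lambda$ is coarsely the identity, which gives \ref{B2}. If $F=L_v$, argue in the same way with the map $Y_\Theta\to\bR$ that equals $\tau_v$ on $L_v$ and sends any other $u$ to $\tau_v(P_{\bar u})$. For large $r_0$ it restricts to a quasi-isometry $\cC(\Theta)\to\bR$.
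\end{proof}

\section{The complex of regions}

\subsection{Main definition and statement.}
Let $\bH$ be the universal cover of $S$. A \emph{line} of a multicurve is a component of its preimage. A \emph{region} of a multicurve is the closure of a component of the complement of its lines. A \emph{funnel} will now mean a closed half-plane covering a funnel of $S$. We call the peripheral curve under its boundary the class of the funnel.

\begin{definition}
The vertices of the flag complex $\cX$ are the regions of classes and the funnels. Two distinct vertices are adjacent if they intersect and their classes do not cross.
\end{definition}

The group $E$ acts on the limit set of $\pi_1(S)$, preserving the cyclic order. It therefore acts on lines, half-planes, and regions, although not on the points of $\bH$. Two regions are disjoint exactly when they lie in disjoint half-planes bounded by boundary lines of theirs. So $E$ preserves the relation of intersecting, and it acts on $\cX$.

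We will use the following \emph{Helly property}. If finitely many closed convex sets bounded by lines intersect pairwise, and no two of their boundary lines cross, then they have a common point. This holds because they correspond to subtrees of a tree. When $\ell$ is a boundary line of such a set, $H_\ell$ denotes the closed half-plane on the far side of $\ell$. If the set is itself a line, we count it as a boundary line once for each side.

We define two kinds of subcomplex.
\begin{itemize}
\item Let $K$ be the closure of a lift of a piece $U$. For each boundary line $\ell$ of $K$, let $C_\ell\subseteq H_\ell$ be the vertex having $\ell$ in its boundary. Then $\Lambda_K$ consists of the $C_\ell$, together with the regions that meet $K$ and whose class has a curve in $U$.
\item Let $\bU$ be a block, and let $R$ be a component of the complement of its preimage. It is closed and convex, and it may be a line. Then $\Lambda_{\bU,R}$ consists of the regions that contain $R$ and whose class lies in $\bU$. There is one such region for each vertex of $\cG_\bU$.
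\end{itemize}

\begin{proposition}\label{P:factors}
There are finitely many $E$-orbits of simplices in $\cX$, and $\cX$ is a factor. Every factor is infinite, is of the form $\Lambda_K$ or $\Lambda_{\bU,R}$, and satisfies \ref{A1} and \ref{A2}.
\end{proposition}

\subsection{Regions that cross a piece.}
We first deal with the main case of \ref{A1}.

\begin{lemma}\label{L:cross}
Let $K$ cover a piece $U$ of $\sigma$. Let $B$ be a region that meets the interior of $K$ and whose class $\beta$ crosses $\partial U$. Then some $u\in\Lambda_K$ is fixed by the stabilizer of $B\cap K$ in $\pi_1(S)$ and satisfies $\Lambda_K\cap\Lk(B)\subseteq\St(u)$.
\end{lemma}

\begin{proof}
Put $Q=B\cap K$, and let $Q_0\subseteq Q$ be the convex hull of the axes of its stabilizer. This set may be empty or a line. Let $F$ be the subsurface filled by $\sigma\cup\beta$. Each boundary line of $Q_0$ covers a curve of $\partial F$ or of $\partial U$, and each line of $\partial F$ that meets $Q$ is a boundary line of $Q_0$.

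Let $C\in\Lambda_K\cap\Lk(B)$. Its boundary lines cross neither $\partial B$ nor $\partial K$. If $C$ missed $Q$, one of these lines would miss $Q$ and lie between $C$ and $Q$. This line would meet both $B$ and $K$, so it would lie in both, which is absurd. Thus either $C\supseteq Q$, or a boundary line of $C$ lies in $Q$ and hence in $Q_0$.

Suppose that a curve of $\partial F$ lies in $U$. By \ref{P3} it belongs to a class $\gamma\subseteq\partial F$. Some region $u$ of $\gamma$ meets $Q$ and contains $Q_0$. Every $C$ as above meets $u$, and its class does not cross $\gamma$, so $u$ is as required.

Otherwise $U\setminus\beta$ consists of discs and peripheral annuli. If $Q_0$ is a boundary line $\ell$ of $K$, then the only possible $C$ is $C_\ell$, and we take $u=C_\ell$. If $Q_0$ is empty, there is no $C$, the stabilizer is trivial, and any $u$ will do.
\end{proof}

\subsection{Proof of Proposition \ref{P:factors}.}
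Let $\Delta$ be a simplex, and let $\sigma$ be the system of its non-peripheral classes. By the Helly property there are two possibilities.

If $\Delta$ contains no funnel and one region of each class in $\sigma$, then its vertices intersect in a region of $\sigma$. This region contains a unique lift $K$ of a piece $U$. The link of $\Delta$ is the join of $\Lambda_K$ with one $\Lambda_{\bU,R}$ for each block of $\sigma$ not containing $U$, where $R\supseteq K$.

Otherwise the vertices of $\Delta$ intersect in a funnel or in a line, and $|\Delta|=|\sigma|+1$. The link is the join of one $\Lambda_{\bU,R}$ for each block of $\sigma$, where $R$ contains this intersection. The maximal simplices are those of the second kind with $\sigma$ maximal.

For fixed $\sigma$ there are finitely many $\pi_1(S)$-orbits of such $\Delta$, so there are finitely many $E$-orbits in all. Since $\cG_\bU$ is unbounded, $\Lambda_{\bU,R}$ is not a join. For the same reason $\Lambda_K$ is not a join when $U$ is not rigid, given that each $C_\ell$ misses some region of each class in the block. When $U$ is rigid, $\Lambda_K$ is infinite and has no edges. Taking $\Delta=\emptyset$ shows that $\cX$ is a factor.

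\head{The factors $\Lambda_K$.}
A vertex that contains $K$ lies in $\Lambda_K^\perp$, by \ref{P1}. Let $B$ be any other vertex. If $B\subseteq H_\ell$, then \ref{A1} holds with $u=C_\ell$. If not, $B$ meets the interior of $K$ and its class meets $U$. Then either $B\in\Lambda_K$ and we take $u=B$, or Lemma \ref{L:cross} applies. As $\Lambda_K$ is not a cone, this also shows that $\Lambda_K^\perp$ consists exactly of the vertices containing $K$.

Let $\bU$ be the block of $U$, or $U$ itself if it is rigid. By \ref{P2}, the simplices of $\Lambda_K^\perp$ correspond to the systems disjoint from $\bU$. Each element of $\Gamma^\bU$ has a lift that fixes the limit set of $K$ pointwise, and so fixes $\Lambda_K$ pointwise. Thus Lemma \ref{L:stab} gives \ref{A2}.

\head{The factors $\Lambda=\Lambda_{\bU,R}$.}
A vertex that meets $R$ and whose class misses $\bU$ lies in $\Lambda^\perp$. Let $B$ be any other vertex, and let $\mathcal A$ be the set of classes of $\Lambda\cap\Lk(B)$. Suppose that $\mathcal A$ fills every piece of $\bU$. Then the class of $B$ misses $\bU$, so $B$ misses $R$, and $B$ and $R$ lie beyond different boundary lines of some lift of a piece of $\bU$. A line of $\mathcal A$ separates these two boundary lines, contrary to the definition of $\mathcal A$. So $\mathcal A$ does not fill, and by \ref{P3} some class in $\bU$ crosses no member of $\mathcal A$. This gives \ref{A1}, and it shows that we have found all of $\Lambda^\perp$.

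Every element of $\Gamma^\bU$ has lifts that preserve $R$, and these fix $\Lambda$ pointwise. By the Helly property, the simplices of $\Lambda^\perp$ over a given system form finitely many orbits under the stabilizer of $R$ in $\pi_1(S)$. So Lemma \ref{L:stab} gives \ref{A2}. \qed

\section{The tree bundles are hyperbolic}

\subsection{Main definition and theorem.}
Let $K$ cover a piece $U$. If $U$ is rigid, let $\cC\Lambda_K$ be any connected graph on $\Lambda_K$ that is invariant under $\pi_1(U)$ and has finitely many orbits of edges. It is quasi-isometric to the Cayley graph of $\pi_1(U)$ with the peripheral cosets coned off, so it is hyperbolic.

For the rest of this section, $U$ lies in a block $\bU$, we write $\cG=\cG_\bU$, and we consider only lines in $K$. Let $Z$ be the graph whose vertices are the members of $\Lambda_K$ other than the $C_\ell$. Two of them are joined if they intersect and their classes are equal or adjacent in $\cG$. There is a $1$-Lipschitz map $Z\to\cG$, whose fiber over $b$ is the tree dual to the lines of $b$. Obtain $\cC\Lambda_K$ from $Z$ by joining each $C_\ell$ to the regions that contain $\ell$. The group $\Stab_E(K)$ acts on $\cC\Lambda_K$ with finitely many orbits of edges.

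\begin{theorem}\label{T:hyp}
The graphs $Z$ and $\cC\Lambda_K$ are hyperbolic.
\end{theorem}

We will use the following \emph{criterion for thin triangles} \cite[Proposition 3.1]{Bow2}. Suppose that each pair of vertices $x,y$ of a connected graph lies in a connected subgraph $\eta(x,y)$. Suppose that $\eta(x,y)$ has bounded diameter when $d(x,y)\leq1$, and that it always lies in a bounded neighborhood of $\eta(x,w)\cup\eta(w,y)$. Then the graph is hyperbolic, with a constant that depends only on the bounds.

\subsection{Ladders.}
Call a point \emph{generic} if it lies on no line of any curve. Let $I=[x,y]\subseteq K$ be a geodesic segment with generic endpoints. The lines of a class $b\in\cG$ cut $I$ into intervals, and we assign each cut point to the interval before it. Let $s_u(b)$ be the pair consisting of $b$ and the interval that contains $u\in I$. The \emph{ladder} $\cL(I)$ is the graph on these pairs in which consecutive intervals of one class are joined, and $s_u(b)$ is joined to $s_u(b')$ whenever $b$ and $b'$ are adjacent.

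Each $s_u:\cG\to\cL(I)$ is an isometric embedding, and its image separates the intervals before $u$ from those after $u$. For $u\leq v$, let $\cL[u,v]$ be the subgraph spanned by the intervals that meet $[u,v]$. The retraction $I\to[u,v]$ induces a $1$-Lipschitz retraction onto $\cL[u,v]$. Hence the \emph{width}
$$\omega_{uv}(b)=d_{\cL(I)}(s_u(b),s_v(b))$$
is monotone in $[u,v]$. It is also $2$-Lipschitz in $b$.

We regard $\cL(I)$ as a subgraph of $Z$, whose vertices are the regions that meet $I$. Let $\rho_I:Z\to Z$ be the closest point projection to $\cL(I)$ within each fiber.

\begin{lemma}\label{L:retract}
The map $\rho_I$ is $1$-Lipschitz, and $\cL(I)\to Z$ is a quasi-isometric embedding with constants independent of $I$.
\end{lemma}

\begin{proof}
Within a fiber, $\rho_I$ is $1$-Lipschitz. Two adjacent regions in different fibers share a generic point $w$. The image of each is the intersection of those half-planes of its class that contain at least two of $x,y,w$. Any two such half-planes meet, so the two images intersect. This proves the first claim.

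It now suffices to bound the distance in $\cL(I)$ between intersecting regions $B,B'$ that meet $I$ and have adjacent classes $b,b'$. We may assume that $B\cap I$ comes before $B'\cap I$, with a gap between them. If a line of $b$ crosses this gap before a line of $b'$ does, then the two lines cross, since otherwise $B\cap B'$ would be empty.

There is a $k$ such that $k$ lines of $b$ cannot all cross the same $k$ lines of $b'$. Indeed, the four outermost lines would bound a quadrilateral in $\bH$ with both pairs of opposite sides far apart. As $\cG$ has finitely many orbits of edges, $k$ is uniform. So some point $u$ of the gap has at most $k$ of its lines of $b$ before it, and at most $k$ of its lines of $b'$ after it. The path from $B$ to $B'$ through $s_u(b)$ and $s_u(b')$ has bounded length.
\end{proof}

The key property of ladders is that any bound on the width at two distant classes improves to a universal bound between them.

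\begin{proposition}\label{P:neck}
There are a constant $C_0\geq1$ and a function $L$, independent of $I$, with the following property. Suppose that $\omega_{uv}(b),\omega_{uv}(b')\leq M$, and that $m$ lies on a geodesic $[b,b']$ at distance at least $L(M)$ from both ends. Then $\omega_{uv}(m)\leq C_0$.
\end{proposition}

\subsection{Two estimates.}
For a segment $J\subseteq I$, let $i(J,c)$ be the number of lines of $c$ that cross its interior. Say that $J$ is \emph{$M$-thin at $b$} if it is a union of at most $M$ segments $J'$, each with $i(J',a)=0$ for some curve $a$ within distance $M$ of $b$ in $\cC(U)$. The curve $a$ may depend on $J'$, and it need not belong to a class. The first estimate replaces these curves by a single class.

\begin{lemma}\label{L:limit}
For each $M$ there is an $M'$ with the following property. Suppose that $J$ is $M$-thin at $b$ and at $b'$. Let $m\in\cG$ be within distance $M$ of $[b,b']$ and at distance at least $M'$ from $b$ and $b'$. Then some $\delta\in\cG$ has $d(m,\delta)\leq M'$ and $i(J,\delta)\leq M'$.
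\end{lemma}

\begin{proof}
Suppose that $J_n,b_n,b_n',m_n$ is a counterexample with $M'=n$. We pass to subsequences freely. Choose $\mu_n\ni b_n$ and $\mu_n'\ni b_n'$ in $\Gamma\mu$. On the sequence joining them in \ref{P7}, choose $o_n$ whose projection to $\cC(U)$ is at bounded distance from $m_n$.

By \ref{P5}, after applying elements of $\Stab_E(K)$ we may assume that all $o_n$ have the same trace on $U$. These elements do not act on segments, but they do act on the set of lines crossing a segment. We will use only that a line separating two members of such a set is again a member, and this property is preserved. Now $m_n$ is bounded, while $b_n$ and $b_n'$ leave every bounded set.

\head{Step 1: The choice of $\delta$.}
We may assume that a curve of $b_n$ in $U$ converges in the Hausdorff topology, and likewise for $b_n'$. Let $\mathcal A$ be the set of closed leaves common to the two limits. This is a multicurve. It consists of the curves $c\subset U$ for which $|\tw_c(o_n,\mu_n)|$ and $|\tw_c(o_n,\mu_n')|$ both tend to infinity. By \ref{P4}, it is the intersection of $U$ with a union of classes. Let $\delta$ be one of these classes, or any vertex of $\cG$ if $\mathcal A$ is empty. In either case $\delta$ does not cross $\mathcal A$.

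By assumption $i(J_n,\delta)\to\infty$. Take the common refinement of the two subdivisions of $J_n$, and choose the subsegment with the most crossings. We obtain curves $a_n,a_n'$ within distance $M$ of $b_n,b_n'$, and two lines $l_n,l_n'$ of $\delta$. The number of lines of $\delta$ separating $l_n$ from $l_n'$ tends to infinity, and no line of $a_n$ or $a_n'$ separates them.

Fix a subsurface $V\subseteq U$, possibly annular. For large $n$ we have $\pi_V(a_n)\approx\pi_V(\mu_n)$, because when $V\neq U$ every curve on a geodesic from $a_n$ to $b_n$ cuts $V$. The same holds for $a_n'$. The choice of $o_n$ therefore gives:
\begin{equation}\label{E:gromov}
\text{the Gromov products of $\pi_V(a_n)$ and $\pi_V(a_n')$ in $\cC(V)$ are bounded.}
\end{equation}

\head{Step 2: A limit geodesic.}
Let $\lambda,\lambda'$ be Hausdorff limits of $a_n,a_n'$. Consider the common perpendicular of $l_n$ and $l_n'$, and the middle one of the lines of $\delta$ that it crosses. Choose a point on the perpendicular at a small fixed positive distance from this middle line. After applying elements of $\pi_1(U)$, we may assume that the middle line is a fixed line $l$ and that the chosen points converge. The perpendiculars then converge to a complete geodesic $J_\infty\neq l$ that crosses $l$ or is asymptotic to it.

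The geodesic $J_\infty$ crosses no lifted leaf of $\lambda$. Otherwise a nearby line of $a_n$ would separate $l_n$ from $l_n'$, since these two lines shrink to the endpoints of $J_\infty$. The same holds for $\lambda'$.

Since $a_n$ leaves every bounded subset of $\cC(U)$, the lamination $\lambda$ meets every closed geodesic in $U$, simple or not. Its complementary components are therefore ideal polygons and crowns. So each end of $J_\infty$ is asymptotic to a lifted leaf of $\lambda$ or to a boundary line of $K$. Not both ends are of the second kind, because $J_\infty$ is not a boundary line and a lifted crown contains at most one boundary line. Applying this to $\lambda'$ too, we find an end of $J_\infty$ that is asymptotic to leaves of both laminations. Its image in $U$ accumulates on a minimal lamination $\nu\subseteq\lambda\cap\lambda'$.

\head{Step 3: The contradiction.}
If $\nu$ is not a closed curve, let $V$ be the subsurface it fills. Then $\pi_V(a_n)$ and $\pi_V(a_n')$ both converge to $\nu\in\partial\cC(V)$ by \cite{Kla,Ham}, contradicting \eqref{E:gromov}.

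So $\nu$ is a closed curve. The curves $a_n$ cross it, and we may assume that their twisting about it tends to $+\infty$ or to $-\infty$. Thus $\lambda$ has leaves spiraling into both sides of $\nu$, in the direction given by this sign. The same is true for $a_n'$ and $\lambda'$. If $J_\infty$ is not a line of $\nu$, then it spirals into $\nu$ without crossing these leaves. The two signs then agree, again contradicting \eqref{E:gromov}. If $J_\infty$ is a line of $\nu$, then it cannot be asymptotic to $l$, so $\nu$ crosses $\delta$. But $\nu\in\mathcal A$, which contradicts the choice of $\delta$.
\end{proof}

The second estimate produces a universal constant, at the price of using a curve that need not belong to a class. The use of a wide annulus to bound intersection numbers comes from \cite{MM1,Bow1}.

\begin{lemma}\label{L:flat}
There is an $M_0$ with the following property. Suppose that $\delta,\delta'\in\cG$ satisfy $i(J,\delta),i(J,\delta')\leq M$, and that $m\in[\delta,\delta']$ is far enough from both ends in terms of $M$. Then $J$ is $M_0$-thin at $m$.
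\end{lemma}

\begin{proof}
Choose curves $a\subseteq\delta$ and $a'\subseteq\delta'$ in $U$. They fill $U$. Regarding its boundary components as punctures, we obtain a square-tiled flat structure and a Teichm\"uller geodesic of unit area differentials $q_t$. For a closed curve $c$, not necessarily simple, put
$$\|c\|_t=\frac{e^ti(c,a)+e^{-t}i(c,a')}{\sqrt{i(a,a')}}.$$
This lies between the $q_t$-length of $c$ and $\sqrt2$ times that length.

By \cite[Lemma 5.1]{MM1}, each $q_t$ contains an essential non-peripheral annulus whose width is at least a constant $w>0$. Its core $\gamma$ has $q_t$-length at most $1/w$, and so
\begin{equation}\label{E:annulus}
\|\gamma\|_t\leq\sqrt2/w\qquad\text{and}\qquad w\,i(c,\gamma)\leq\|c\|_t\ \text{ for all }c.
\end{equation}
These cores have bounded extremal length, so they trace an unparametrized quasi-geodesic from $a$ to $a'$ in $\cC(U)$ \cite{MM1}. Choose $t$ so that $\gamma$ is within a universal distance of $m$. If $m$ is far enough from the ends, then $i(\gamma,a),i(\gamma,a')\geq\max(M,1)$.

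Suppose that $k=i(J,\gamma)>2$. Let $g,g'\in\pi_1(U)$ generate the stabilizers of the first and last lines of $\gamma$ crossed by $J$, and let $c$ represent $gg'$. In the tree dual to $\gamma$, the fixed sets of $g$ and $g'$ are two edges at distance $k-2$. Hence $i(c,\gamma)=2(k-2)$. In the tree dual to $a$, both elements translate by $i(\gamma,a)$, and their axes are at distance at most $i(J,a)\leq M$. Hence
$$i(c,a)\leq2i(\gamma,a)+2M\leq4i(\gamma,a),$$
and similarly for $a'$. Now \eqref{E:annulus} gives $2w(k-2)\leq4\|\gamma\|_t\leq4\sqrt2/w$. So $k$ is universally bounded, and cutting $J$ at these $k$ crossings proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:neck}]
Put $J=[u,v]$. The intervals along a path from $s_u(b)$ to $s_v(b)$ cover $J$. So $J$ is thin at $b$ and at $b'$, with a constant depending on $M$.

Apply Lemma \ref{L:limit} at two points of $[b,b']$, one on each side of $m$, that are far from $m$ and from the ends. We get classes $\delta,\delta'$ with $i(J,\delta)$ and $i(J,\delta')$ bounded in terms of $M$. If $L(M)$ is large, then $[\delta,\delta']$ passes within a universal distance of $m$ and extends as far as we wish on both sides. By Lemma \ref{L:flat}, $J$ is $M_0$-thin at two points of $[\delta,\delta']$ that are far from $m$ and on opposite sides of it. Now apply Lemma \ref{L:limit} again, this time with a universal constant. It gives a class $\delta''$ for which $d(m,\delta'')$ and $i(J,\delta'')$ are universally bounded, and this bounds $\omega_{uv}(m)$.
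\end{proof}

\subsection{Ladders are hyperbolic.}
With Proposition \ref{P:neck} available, we can follow the outline of \cite{MjS}.

\begin{lemma}\label{L:ladder}
The ladders $\cL(I)$ are uniformly hyperbolic.
\end{lemma}

\begin{proof}
First consider $\cL[u,v]$, assuming that $\omega_{uv}(b_0)\leq C_0$ for some $b_0$. Write each vertex $p$ as $s_w(b)$ with $w\in[u,v]$. Let $c_p$ be the image under $s_w$ of a unit speed geodesic from $b_0$ to $b$.

We claim that there is a universal $C_1$ with the following property: if $d(c_p(T),c_{p'}(T))\leq M$, then $d(c_p(t),c_{p'}(t))\leq C_1$ for $0\leq t\leq T-2L(2M)-M$. In this range the two geodesics in $\cG$ are uniformly close. Along the first of them, the width between the two sections is at most $C_0$ at time $0$ and at most $2M$ at time $T$. By Proposition \ref{P:neck}, it is at most $C_0$ on $[L(2M),T-L(2M)]$. A second application bounds it by $C_0+2L(C_0)$ on $[0,L(2M)]$. This proves the claim.

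Let $t(p,p')$ be the last time up to which $c_p$ and $c_{p'}$ are defined and stay within distance $C_1$. Let $\eta(p,p')$ consist of the parts of these paths after that time, together with a geodesic joining their starting points. The claim shows that $\eta(p,p')$ is bounded when $p$ and $p'$ are adjacent, and that
$$t(p,p'')\geq\min(t(p,p'),t(p',p''))-O(1).$$
So the criterion for thin triangles applies, and $\cL[u,v]$ is uniformly hyperbolic.

In general, divide $I$ at points $u_0<\dots<u_k$ into the least possible number of segments of the kind just considered. Such a division exists because $C_0\geq1$. By minimality, $\omega_{u_{i-1}u_{i+1}}>C_0$ everywhere. Thus each vertex lies in at most three of the $\cL[u_{i-1},u_i]$. It follows that $\cL(I)$ is uniformly quasi-isometric to the line of spaces with these vertex spaces and with the isometrically embedded edge spaces $s_{u_i}(\cG)$.

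By Proposition \ref{P:neck}, the set where $\omega_{u_{i-1}u_{i+1}}\leq M$ has diameter at most $2L(M)+1$. So a hallway that crosses three consecutive edge spaces has girth bounded in terms of its thinness, and the flaring condition holds vacuously. The combination theorem of Bestvina and Feighn \cite{BF} states that a tree of uniformly hyperbolic spaces, with uniformly quasi-isometrically embedded edge spaces and flaring hallways, is hyperbolic. See \cite{KS} for a version with uniform constants and without local finiteness. This proves the lemma.
\end{proof}

\subsection{Conclusion of the proof.}

\begin{proof}[Proof of Theorem \ref{T:hyp}]
Choose a generic point of $K$ in each vertex of $Z$. Let $\eta(B,B')$ be a geodesic from $B$ to $B'$ in the ladder of the segment joining the chosen points. It is bounded for adjacent vertices by Lemma \ref{L:retract}.

Consider three vertices $B_i$ and the three ladders $\cL_{ij}$. In each fiber, take the median of the three regions containing the chosen points. As in Lemma \ref{L:retract}, this gives an isometric embedding $m:\cG\to Z$. Its image $Y$ lies in all three ladders. Let $\zeta_i$ be a shortest path in $Z$ from $B_i$ to $Y$, ending at $p_i$. After applying two of the retractions $\rho_I$, we may assume that its vertices lie in both ladders that end at $B_i$. The path $\zeta_i$ followed by any geodesic in $Y$ is a $3$-quasi-geodesic of $Z$, so it is a uniform quasi-geodesic of $\cL_{ij}$.

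The path $\eta(B_i,B_j)$ comes uniformly close to some $q\in Y$. Indeed, if it misses $Y$, then it has an edge from $s_u(b)$ to $s_u(b')$ such that $m(b)$ and $m(b')$ lie on opposite sides of $u$. A path of bounded length in the ladder from $m(b)$ to $m(b')$ must then meet $s_u(\cG)$, and it does so near $s_u(b)$.

Since $\cL_{ij}$ is hyperbolic, $\eta(B_i,B_j)$ passes near every point of $\zeta_i\cup[p_i,q]\cup[q,p_j]\cup\zeta_j$, where the geodesics are taken in $Y$. It therefore passes near every point of $\zeta_i\cup[p_i,p_j]\cup\zeta_j$. Since quadrilaterals are thin, it also stays near this set. As $Y$ is hyperbolic, the criterion for thin triangles shows that $Z$ is hyperbolic.

Finally, the regions containing a boundary line $\ell$ form an isometrically embedded copy of $\cG$. So $\cC\Lambda_K$ is obtained from $Z$ by coning off uniformly quasi-convex sets, and it is hyperbolic by \cite[Proposition 2.6]{KR}.
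\end{proof}

\section{Projections and the proof of Theorem \ref{T:group}}

\subsection{Main statement.}
Choose $\Omega$ so large that its non-peripheral classes form a set $\mu$ as in Proposition \ref{P:input}. Put $\cC\Lambda_{\bU,R}=\cG_\bU$.

\begin{proposition}\label{P:proj}
The action of $E$ on $\cX$ satisfies \ref{A3}, \ref{A4}, and \ref{A5}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:group} assuming Proposition \ref{P:proj}]
The group $E$ is finitely generated, and Propositions \ref{P:factors} and \ref{P:proj} verify the hypotheses of Theorem \ref{T:criterion}.
\end{proof}

All the graphs $\cC\Lambda$ are now known to be hyperbolic, so it remains to build the maps. The next lemma reduces this to a comparison of intersecting regions.

\begin{lemma}\label{L:glue}
Let $p$ assign a non-empty subset of a metric space to each member of a set $\cV$ of vertices of $\cX$. Assume the following.
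\begin{enumerate}
\item Every translate of $\mu$ contains a class all of whose regions lie in $\cV$.
\item The diameter of $p(B)\cup p(B')$ is bounded as $B,B'$ range over intersecting, possibly equal, members of $\cV$ whose pair of classes lies in a given $\Gamma$-orbit.
\end{enumerate}
Then $e\mapsto p(e\Omega\cap\cV)$ is a coarsely Lipschitz coarse map on $E$. For each $B\in\cV$, its values on $P_B$ are uniformly close to $p(B)$.
\end{lemma}

\begin{proof}
Fix vertices $B,B'$ and a segment in $\bH$ joining them. For each $\beta\in\mu$, the regions of $\beta$ along this segment form a finite chain from $B$ to $B'$ in which consecutive terms intersect. If $eB,eB'\in\cV$, then by (1) the element $e$ takes one of these chains into $\cV$. By (2), the diameter of $p(eB)\cup p(eB')$ is bounded independently of $e$. Apply this to all $B,B'\in\Omega\cup s\Omega$, where $s$ ranges over a finite generating set.
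\end{proof}

\subsection{Curves on the marked surface.}
Dragging the marked point along a path in $\bH$ identifies $\dot S$ with $S$ marked at the image of any $x\in\bH$. So a multicurve or subsurface $c$ whose preimage misses $x$ defines a multicurve or subsurface $c_x$ of $\dot S$. It depends only on the component of $x$ in the complement of that preimage. For a region $B$ of a multicurve $\beta$, or a funnel with class $\beta$, put $\dot B=\beta_x$ with $x$ in the interior of $B$. In the case of a funnel, $\dot B$ surrounds $z$ and one puncture.

The map $B\mapsto\dot B$ is equivariant and injective, and it has the following properties; see \cite[Section 7]{KLS}.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} If $B$ and $B'$ intersect, then $i(\dot B,\dot B')=i(\beta,\beta')$. If they are disjoint, then $i(\dot B,\dot B')>0$.
\item\label{M2} If $x\in B$ lies outside the preimage of a subsurface $V$, then $\dot B$ cuts out the same arcs and curves in $V_x\cong V$ as $\beta$ does in $V$.
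\end{enumerate}
The first half of \ref{M1}, and \ref{M2}, hold because geodesics remain in minimal position when a point is marked. The second half of \ref{M1} holds because disjoint multicurves on $\dot S$ arise from a common position of the marked point.

\subsection{Projection to $\Lambda_K$.}
Let $\cV$ be the set of vertices that do not contain $K$. It includes every region of a class that meets $U$, so condition (1) of Lemma \ref{L:glue} holds. Put
$$p(B)=\{C_\ell:B\cap H_\ell\neq\emptyset\}\cup(\{B\}\cap\Lambda_K).$$
This is non-empty. It has diameter at most $2$ if $B\in\Lambda_K$ or if $B$ lies in some $H_\ell$. In the remaining case Lemma \ref{L:cross} applies. The stabilizer of $B\cap K$ has finitely many orbits on $p(B)$ and fixes a vertex of $\cC\Lambda_K$, so $p(B)$ is bounded.

To get uniform bounds, give $U$ an auxiliary hyperbolic metric with cusps and straighten the traces. If $B\in\cV$ meets the interior of $K$, then $B\cap K$ becomes a closed set $B^*$. This is either a complementary region of the lifted trace, or a single lifted arc if $B\cap K$ lies between parallel arcs. The set $B^*$ determines $p(B)$. A given trace yields finitely many $\pi_1(U)$-orbits of such sets, and a given pair of traces yields finitely many orbits of intersecting pairs. By \ref{P5}, this bounds the diameter of $p(B)$ uniformly. It also gives the bound in condition (2) whenever $B^*$ meets $(B')^*$.

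Now let $B,B'\in\cV$ intersect. If they meet a common $H_\ell$, then $p(B)$ meets $p(B')$. Otherwise they intersect in the interior of $K$, and $B^*$ and $(B')^*$ have no common cusp. Lifted arcs and lines without common ends cross exactly when their ends are linked, in either metric. So $B^*$ meets $(B')^*$. Thus Lemma \ref{L:glue} applies and gives \ref{A3}.

\subsection{Projection to $\Lambda_{\bU,R}$.}
For each piece $U$ of $\bU$, let $r_U:\cC(U)\to\cG_\bU$ be the closest point projection. It is coarsely Lipschitz by \ref{P6}. If a class $\beta$ meets $\bU$, then it meets every piece, and by \ref{P5} the point $r_U\pi_U(\beta)$ is coarsely independent of $U$. Call it $r(\beta)$.

Let $\cV$ be the complement of $\Lambda_{\bU,R}^\perp$. It includes every region of a class that meets $\bU$. Let $B\in\cV$ have class $\beta$. If $B$ meets $R$, then $\beta$ meets $\bU$, and we put $p(B)=r(\beta)$. Otherwise $B\subseteq H_\ell$ for a unique boundary line $\ell$ of $R$. Let $U$ be the piece on the far side of $\ell$, take any $x\in R$, and put
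\begin{equation}\label{E:block}
p(B)=r_U\pi_{U_x}(\dot B).
\end{equation}
We must check that $\dot B$ cuts $U_x$. This is clear if $\beta$ meets $U$. If not, then $B$ and $R$ lie beyond different boundary lines of a lift of $U$. A line of some curve $c\subset U$ separates them, and $c_x$ crosses $\dot B$ by \ref{M1}.

By \ref{M2}, formula \eqref{E:block} also holds coarsely, for every $U$, when $B$ meets $R$. Suppose that $B,B'\in\cV$ intersect. They cannot miss $R$ and lie in different half-planes $H_\ell$, so one piece $U$ computes both $p(B)$ and $p(B')$. Condition (2) of Lemma \ref{L:glue} now follows from \ref{M1}, and we obtain \ref{A3}.

\subsection{Twist coordinates.}
If $A$ is a funnel, let $t_A$ be the Dehn twist about $\dot A$, and let $\tau_A(e)$ be the twisting about $\dot A$ of the image under $e$ of a fixed marking of $\dot S$. Then \ref{A4} follows from \ref{M1}.

Now let $A$ be a region of a class $\alpha=\{\alpha_i\}$, and let $\dot\alpha_i$ be the components of $\dot A$. Put $t_A=\prod T_{\dot\alpha_i}^{k_i}$. This is a lift of $D_\alpha$, so it lies in $E$. Let $\theta_i$ denote twisting about $\dot\alpha_i$, measured from a fixed marking and divided by $k_i$. For a class $\beta$ that crosses $\alpha$, put $\theta(\beta)=\tw_{\alpha_i}(\mu,\beta)/k_i$. By \ref{P1} and \ref{P4}, this is defined and coarsely independent of $i$.

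Let $\cV$ be the complement of $\St(A)$. It includes every region of a class that crosses $\alpha$. If $B\in\cV$ meets $A$, then its class $\beta$ crosses $\alpha$, and we put
\begin{equation}\label{E:twist}
p(B)=\theta(\beta)+\sum_i\bigl(\theta_i(\dot B)-\theta(\beta)\bigr).
\end{equation}

Let $\ell$ be a boundary line of $A$, covering $\alpha_j$. For $i\neq j$, relative twisting about $\alpha_i$ can be read, up to a universal error, from arcs in the complement of $\alpha_j$. Apply \ref{M2} to this complement, with $x\in\ell$. It shows that $\theta_i(\dot B)-\theta(\beta)$ is coarsely the same for all $B\in\cV$ that meet $\ell$. So there is a constant $c_\ell$ such that these $B$ satisfy
\begin{equation}\label{E:edge}
p(B)\approx\theta_j(\dot B)+c_\ell,
\end{equation}
with an error independent of $\ell$. If $B$ is disjoint from $A$, then it lies in a unique $H_\ell$, and we define $p(B)$ by the right side of \eqref{E:edge}. This makes sense because $\dot B$ crosses $\dot\alpha_j$, by \ref{M1}.

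Suppose that $B,B'\in\cV$ intersect. Either both meet $A$, and \eqref{E:twist} applies to both, or both meet one $H_\ell$, and \eqref{E:edge} applies to both. So \ref{M1} gives condition (2) of Lemma \ref{L:glue}, and the lemma defines $\tau_A$. Changing the origins of $\theta$ and the $\theta_i$ changes $p$ only by an additive constant and a bounded error. The construction is otherwise equivariant, so \ref{A4} holds.

\subsection{Conclusion of the proof.}
It remains to check \ref{A5}. By \ref{M1}, $t_A$ fixes $\St(A)$ pointwise, and the twists of adjacent vertices commute.

Let $\Delta$ be a maximal simplex over the system $\sigma$. The multicurves $\dot A$ with $A\in\Delta$ share no curves, except when $\Delta$ contains two regions of one class $\alpha$. These two meet along a line over some $\alpha_j$, and their multicurves differ exactly in the curve over $\alpha_j$. So every $A\in\Delta$ has a \emph{private curve}, meaning a component of $\dot A$ that belongs to no other member of $\Delta$. Hence the $t_A$ generate a free abelian group of rank $|\Delta|=|\sigma|+1$. The group $\Stab_E(\Delta)$ maps to $\Stab_\Gamma(\sigma)$ with cyclic kernel. By Lemma \ref{L:stab}, it is virtually polycyclic of Hirsch length at most $|\sigma|+1$, so this free abelian subgroup has finite index.

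Let $t=\prod_{A\in\Delta}t_A^{n_A}$. We need $\tau_A(te)\approx n_A$ for fixed $e$. This is clear when $A$ is a funnel. Otherwise, choose a region $B$ that meets the intersection of the vertices of $\Delta$ and whose class crosses the class of $A$. Then $tB$ has the same properties, and $\tau_A(te)\approx p(tB)$. If the intersection is a boundary line of $A$, use \eqref{E:edge}. There $\dot\alpha_j$ is the private curve of $A$, so $p(tB)\approx n_A$. In the remaining case $t$ increases $\theta$ and every $\theta_i$ by $n_A$, and \eqref{E:twist} gives $p(tB)\approx n_A$. This proves Proposition \ref{P:proj}. \qed

\section{The bundle is hierarchically hyperbolic}

We prove Theorem \ref{T:space} by replacing the twist lines with horoballs, in the spirit of \cite{Dur,MaS}, and then comparing the result with $\dot N$. We keep the notation of Section \ref{S:criterion}, with $G=E$.

\subsection{Adding horoballs.}
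Give $L_v$ the graph structure induced from $\hX^{+W}$. Its combinatorial horoball has vertex set $L_v\times\bN$. It has edges from $(x,k)$ to $(x,k+1)$, and from $(x,k)$ to $(x',k)$ when $d(x,x')\leq2^k$. It is hyperbolic \cite{GM}.

Repeat the blow-up with $L_v\times\bN$ in place of $L_v$. A maximal simplex is now a pair $(\fm,h)$, where $\fm$ is a vertex of $W$ and the \emph{height} $h:\cX^{(0)}\to\bN$ vanishes outside $\bar\fm$. Let $W^+$ be the graph on these pairs with two kinds of edges. The first kind joins $(\fm,h)$ to $(\fm',h)$ when $\fm$ and $\fm'$ are adjacent in $W$. The second kind moves a single coordinate along an edge of its horoball.

\begin{lemma}\label{L:cusped}
The graph $W^+$ is a hierarchically hyperbolic space.
\end{lemma}

\begin{proof}
Lemma \ref{L:intersect} holds with the same proof, which gives \ref{B1} and \ref{B3}. Consider two distinct non-adjacent vertices that lie in $W^+$-adjacent simplices. If they lie over the same vertex of $\cX$, then they are adjacent in its horoball, and an edge of the second kind gives \ref{B4}. Otherwise the edge is of the first kind, and $h$ vanishes at both underlying vertices. Apply \ref{B4} for $W$, keeping the prescribed heights on $\Theta$ and using height zero elsewhere.

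For \ref{B2}, the maps to the graphs $\cC\Lambda$ work as before. We have just seen that the graph induced on $L_v\times\bN$ is the horoball, and that only its vertices of height zero are joined to vertices over the complement of $\St(v)$. So we obtain a coarsely Lipschitz retraction by fixing the horoball and using the earlier retraction to $L_v\times\{0\}$ on the other vertices.
\end{proof}

\subsection{Inserting cylinders.}
Let $Y$ be a point in a fixed thick part of a Teichm\"uller space. Let $h$ be an $\bN$-valued function on curves, supported on a multicurve of bounded length on $Y$. Let $Y[h]$ be obtained by inserting a flat cylinder of modulus $2^{h(c)}-1$ along each geodesic $c$, without twisting. Minsky's product region theorem \cite{Min} gives the following, where the bounds on each side depend only on those on the other.
\begin{enumerate}[label=\textup{(G)}]
\item\label{G} The distance from $Y[h]$ to $Y'[h']$ is bounded if and only if $h-h'$ is bounded and $Y'$ is at bounded distance from $\prod T_c^{n_c}Y$, for some product over the support of $h$ with $|n_c|=O(2^{h(c)})$.
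\end{enumerate}

Fix $X_0\in N$ and a point $Y_0\in\dot N$ above it.

\begin{lemma}\label{L:base}
Consider the points $(\phi X_0)[h]$, where $\phi\in\Gamma$ and $h$ is constant on classes and supported on a system in $\phi\mu$. They form a set at finite Hausdorff distance from $N$.
\end{lemma}

\begin{proof}
For each system in $\mu$, choose a generic quadratic differential that generates a Teichm\"uller disc in $N$ and has all the curves of the system as cylinders \cite[Lemma 2.11]{AW}. By the Cylinder Deformation Theorem \cite{Wcyl}, we can stretch the cylinders of each class by the factor $2^h$ while staying in $N$. The result is at bounded distance from $X_0[h]$. This gives one inclusion.

For the other, it suffices to bound the distance along a subsequence of any sequence $X_n\in N$. The image of $N$ has finitely many branches near each point of the Deligne--Mumford compactification. So, as in the proof of \cite[Corollary 3.14]{AW}, we may translate by $\Gamma$ and assume that $X_n$ converges in the augmented Teichm\"uller space, pinching a system $\sigma\subseteq\mu$. Then $X_n$ is at bounded distance from $(T_nX_0)[h_n]$, where $T_n$ is a multitwist about $\sigma$ and $h_n$ is supported on $\sigma$. Short curves in one class have comparable lengths \cite[Lemma 2.13]{AW}, so we may take $h_n$ constant on classes.

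Choose a product $\phi_n$ of powers of the $D_\alpha$, $\alpha\in\sigma$, whose exponent is within a bounded error of that of $T_n$ on one curve of each class. Then $(\phi_nX_0)[h_n]$ is close to $N$, and it has coarsely the same projection as $X_n$ to the horoball of that curve. By \cite[Theorem 8.1]{AW}, the same holds for every curve of $\sigma$. So this point is at bounded distance from $X_n$.
\end{proof}

For a vertex $(\fm,h)$ of $W^+$, choose $e\in f(\fm)$ and put
$$\Psi(\fm,h)=(eY_0)[\dot h],\qquad\text{where }\ \dot h(c)=\max\{h(A):A\in\bar\fm,\ c\subseteq\dot A\}.$$
Here $\dot h(c)=0$ if there is no such $A$. Note that $\dot h$ equals $h(A)$ on a private curve of $A$, and that $\Psi$ does not depend on the thresholds $r_k$.

\begin{lemma}\label{L:image}
The image of $\Psi$ is at finite Hausdorff distance from $\dot N$ in $\cT(\dot S)$. Points of $\dot N$ at bounded Teichm\"uller distance are joined by a path of bounded length in $\dot N$.
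\end{lemma}

\begin{proof}
When $z$ is forgotten, two inserted cylinders over the same curve merge, and the cylinder of a funnel becomes part of a neighborhood of a puncture. So $\Psi(\fm,h)$ maps close to one of the points in Lemma \ref{L:base}, with the height of each class being the largest height of its regions. Quasiconformal maps carry the marked point along, so $\Psi(\fm,h)$ is close to $\dot N$.

Conversely, by Lemma \ref{L:base}, a point of $\dot N$ is close to an $E$-translate of some $X_0[h]$ with a marked point. We use $\pi_1(S)$ to move the marked point into a fixed fundamental domain, and we assign heights as follows. If the point is outside the inserted cylinders, then for each class $\alpha$ in the support of $h$ we give the height $h(\alpha)$ to the region that contains it. If it is also deep in a cusp, behind an annulus of modulus comparable to $2^k$, we give the funnel height $k$. If instead it divides a cylinder of a class $\alpha$ into parts of moduli about $2^{k}-1$ and $2^{k'}-1$, we give the two adjacent regions of $\alpha$ the heights $k$ and $k'$, and we treat the other classes as before. In this case $\max(k,k')\approx h(\alpha)$. In every case the heights are supported on one of finitely many simplices, and the marked surface is at bounded distance from a corresponding value of $\Psi$.

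For the second claim, join the images of the two points by a Teichm\"uller geodesic in $N$, and lift it to a path of the same length by moving $z$ with the Teichm\"uller maps. This reduces the claim to two points in one fiber. The fiber is a disc, and the two points differ by a quasiconformal map of bounded dilatation that is the identity on its boundary. Their hyperbolic distance is therefore bounded. The fiber is holomorphically embedded, so its hyperbolic metric dominates the Teichm\"uller metric.
\end{proof}

\subsection{Proof of Theorem \ref{T:space}.}
By Lemma \ref{L:cusped}, it suffices to show that $W^+$ is quasi-isometric to $\dot N$.

The map $\Psi$ is coarsely Lipschitz by \ref{G}. Indeed, an edge of the first kind moves $e$ a bounded amount. An edge of the second kind either changes one height by $1$, or moves $e$ close to $t_A^ne$ with $|n|=O(2^{h(A)})$, and every curve of $\dot A$ has height at least $h(A)$.

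By Lemma \ref{L:image}, it remains to show that a coarse inverse of $\Psi$ is well defined and coarsely Lipschitz on $\dot N$. Since $\dot N$ is a length space, it is enough to bound the distance in $W^+$ between vertices $(\fm,h)$ and $(\fm',h')$ whose images are within one fixed distance. That distance does not depend on the thresholds $r_k$. Neither do the bounds below, except those on distances in $W^+$.

If $h(A)$ is large, then by \ref{G} every curve of $\dot A$ lies in the support of $\dot h'$. By \ref{M1} and the maximality of $\bar\fm'$, we get $A\in\bar\fm'$. Its private curve in $\bar\fm'$ shows that $h'(A)\geq h(A)-O(1)$. By symmetry $h\approx h'$, so after following boundedly many edges we may assume that $h=h'$.

Translate so that the chosen point of $f(\fm)$ is $1$, which leaves finitely many possibilities for $\bar\fm$. Let $e'$ be the chosen point of $f(\fm')$. By \ref{G}, it is at bounded distance in $\MCG(\dot S)$ from a multitwist $T$ about the support of $\dot h$, with exponents $O(2^{\dot h(c)})$. So $T$ lies in one of finitely many cosets of $E$, and after a bounded change of its exponents we may assume that $T\in E$. After another bounded change, \ref{A5} allows us to write $T=\prod_{A\in\bar\fm}t_A^{n_A}$. The private curves show that $|n_A|=O(2^{h(A)})$.

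Boundedly many edges of the second kind therefore lead from $(\fm,h)$ to $(\fm'',h)$, where all the coordinates of $\fm''$ equal $T$. Now $T\in f(\fm'')$, so $D(\fm'',\fm')$ is bounded independently of the thresholds. If $r_0$ exceeds this bound, then $(\fm'',h)$ is equal or adjacent to $(\fm',h)$. \qed

\section{Open questions}

When $n>0$, the fibers of our bundles are punctured surfaces. Our proof does not cover the bundles obtained by filling in the punctures, in which curves of a class can become trivial or parallel.

\begin{question}
For which $N\subseteq\cT_{g,n}$ with $g\geq2$ and $n>0$ is the extension of $\Gamma$ by the closed surface group hierarchically hyperbolic?
\end{question}

\begin{question}
Is $E$ quasi-isometrically rigid when $\dim N\geq2$, as the extensions of lattice Veech groups are \cite{DDLS}?
\end{question}

\end{document}
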